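\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\sect}[1]{\section{#1}\setcounter{equation}{0}}
\numberwithin{equation}{section}
\newcommand{\Di}{\mathbb{D}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\Ro}{\mathbb{R}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Rem}[Th]{Remark}
\newtheorem*{Theo}{Theorem}

\begin{document}
\title[Homotopy Dimension and a Nonlinear Corona Theorem]{Homotopy Dimension of the Maximal Ideal Space of $H^\infty$ and a Nonlinear Corona Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the maximal ideal space of the algebra $H^\infty$ of bounded holomorphic functions on the unit disk has homotopy dimension one, also relative to any holomorphically convex subset. We deduce a nonlinear corona theorem: a holomorphic disk with relatively compact image in an open subset of a Stein manifold lifts, with relatively compact image, to every stratified fibre bundle with Oka fibres. We also show that on Riemann surfaces the corona theorem implies neither result. There is a surface $R$, dense in the maximal ideal space of $H^\infty(R)$, such that every compact connected polyhedron is a retract of this space. This disproves two conjectures of Brudnyi and Sasane.
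\end{abstract}

\maketitle

\sect{Introduction}
This paper deals with the homotopy properties of the maximal ideal space $M(H^\infty(R))$ of the Banach algebra of bounded holomorphic functions on a Riemann surface $R$, and with their use in solving equations in this algebra. For the unit disk $\Di$ we write $H^\infty:=H^\infty(\Di)$ and $M:=M(H^\infty)$. Functions are identified with their Gelfand transforms.

By Carleson's corona theorem \cite{C}, $\Di$ is dense in $M$. Hoffman \cite{H} showed that $M$ splits into the closed set $M_s$ of one-point Gleason parts and the open set $M_a$ of analytic disks, and that $M_a$ is the union of the closures of the interpolating sequences. The following is also known.
\begin{itemize}
\item[(1)] $\dim M=2$ and $H^2(M,\mathbb Z)=0$ (Su\'arez \cite{S1}).
\item[(2)] $M_s$ is totally disconnected (Su\'arez \cite{S2}), and $M$ is the Freudenthal compactification of $M_a$ (Brudnyi \cite{Br1}).
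\item[(3)] $H^\infty$ has Bass stable rank one (Treil \cite{T}) and is projective free, i.e., its finitely generated projective modules are free \cite{Q,BS1}.
\end{itemize}
Thus $M$ resembles an open Riemann surface. It is natural to ask how far the resemblance goes, and whether it comes from the corona theorem alone. We prove three results in answer.
\begin{itemize}
\item[(A)] Every continuous map of a compact subset of $M$ into a polyhedron can be deformed into the $1$-skeleton. The same holds relative to holomorphically convex sets (Theorem \ref{teA}).
\item[(B)] Let $X$ be an open subset of a Stein manifold and $Z\to X$ a stratified holomorphic fibre bundle with Oka fibres. Every holomorphic map $\Di\to X$ with relatively compact image lifts to a holomorphic map $\Di\to Z$ with relatively compact image (Theorem \ref{teB} and Corollary \ref{corB}).
\item[(C)] There is a Riemann surface $R$ for which the corona theorem holds and every compact connected polyhedron is a retract of $M(H^\infty(R))$ (Theorem \ref{teC}).
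\end{itemize}

Result (A) does not follow from (1), which says nothing about obstructions with local or non-abelian coefficients. We obtain it from (2) by pushing the obstructions to the unit circle along slits. Slits also underlie Treil's proof of (3). The new difficulty is that a non-abelian obstruction becomes more complicated as it travels, so each slit must be chosen to meet the set where the map varies only boundedly often.

Result (B) is the counterpart for $H^\infty$ of the Oka principle of Gromov \cite{Gr} and Forstneri\v{c} \cite{F1}. It includes approximation and interpolation, and it has no topological hypothesis. The Bezout equation, Treil's theorem and the completion of unimodular rows correspond to particular bundles. Earlier, Brudnyi established analogs on $M$ of the theorems of Grauert and Ramspott, which concern homogeneous fibres \cite{Br3}, and a Runge theorem for a restricted class of Oka manifolds \cite{Br4}. We pass from continuous to holomorphic lifts by the method of Arens and Calder\'on \cite{AC}, as in \cite{No,Ta,Ra}. It is (A) that supplies the continuous lifts.

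Finally, Brudnyi and Sasane \cite[Sect.~6]{BS2} conjectured the following for each connected Riemann surface $R$ whose points are separated by $H^\infty(R)$. First, the closure of $R$ in $M(H^\infty(R))$ satisfies (1). Second, $H^\infty(R)$ is projective free whenever the corona theorem holds for $R$. For positive results see \cite{Br5,BS2}. Result (C) disproves both conjectures. Our surface consists of disks joined by thin necks, a device going back to Behrens \cite{Be}. It has infinite genus, and we claim nothing about plane domains.

\sect{Interpolating Sequences Can Be Joined to the Circle by Disjoint Slits}
We denote by $d$ the hyperbolic distance of curvature $-1$, by $\rho=\tanh(d/2)$ the pseudohyperbolic distance, and by $B(z,r)$ the open $d$-ball. Uniform continuity on $\Di$ always refers to $d$. All functions in $C(M)$ are uniformly continuous on $\Di$, by the Schwarz--Pick lemma and the Stone--Weierstrass theorem.

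We call $N\subset\Di$ a {\em Carleson set} if it lies within bounded distance of a sequence $\{a_k\}$ with
\begin{equation}\label{carl}
\sup_{z\in\Di}\sum_k\bigl(1-\rho(z,a_k)\bigr)<\infty.
\end{equation}
This class is stable under finite unions and under passing to bounded neighbourhoods. Separated subsets of Carleson sets satisfy \eqref{carl}, and the separated sequences satisfying \eqref{carl} are exactly the interpolating ones. We use the following facts.
\begin{itemize}
\item[(i)] If $\Theta$ is an interpolating Blaschke product, then the distance from $z$ to its zeros tends to $0$ as $\Theta(z)\to0$. A subset of $\Di$ is a Carleson set if and only if its closure in $M$ lies in $M_a$. See \cite{H} and \cite[Ch.~X]{Ga}.
\item[(ii)] If $O\subset M$ is open, each bounded holomorphic function on $O\cap\Di$ extends continuously to $O$ \cite[Th.~3.2]{S1}.
\item[(iii)] Given $\tau>0$, an interpolating sequence splits into finitely many sequences $\{z_j\}$, each admitting functions $\varphi_j\in H^\infty$ with $\varphi_j(z_j)=1$ and $\sum_j|\varphi_j|\le1+\tau$. This combines Hoffman's splitting lemma, Earl's bound for the interpolation constant and P.~Beurling's theorem; see \cite[Ch.~VII, X]{Ga}.
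\end{itemize}

A map $\Di\to\Co^l$ is called {\em tame} if it is bounded, uniformly continuous, and locally constant outside a closed Carleson set. The next lemma is a special case of a theorem of Bishop \cite{B}.

\begin{Lm}\label{tame}
Every tame map $g$ extends continuously to $M$.
\end{Lm}
\begin{proof}
By (i) and (ii), $g$ has a limit at each point of $M_s$. A point $x\in M_a$ is in the closure of the zeros of an interpolating Blaschke product $\Theta$. Choose $h\in(H^\infty)^l$ equal to $g$ at these zeros. By (i), $g(z)-h(z)\to0$ as $\Theta(z)\to0$. Hence $g(z)\to h(x)$ as $z\to x$.
\end{proof}

Let $\Sigma:=\{|\operatorname{Im}\zeta|<\pi/2\}$, with its hyperbolic metric $|d\zeta|/\cos(\operatorname{Im}\zeta)$. For $0<w\le1/10$ we set
\[
S_w:=[-w,\infty)\times[-w,w]\subset\Sigma.
\]
This half-strip lies within distance $3w$ of the ray $[0,\infty)$.

\begin{Lm}\label{slit}
Let $\Lambda$ be an interpolating sequence, $u$ a bounded real harmonic function on $\Di$, and $\Lambda'\subset\Lambda$ a subset on which $u\ge1$. Then $\Lambda'$ splits into finitely many classes with the following property. Let $w>0$ be sufficiently small, and let $r>0$ be sufficiently small depending on $w$. For each class $\{z_j\}$ and each Carleson set $N$ there are injective holomorphic maps $\gamma_j:\Sigma\to\Di$ with $\gamma_j(0)=z_j$, and constants $C_1,n_0$ independent of $j$, such that
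\begin{itemize}
\item[(a)] the domains $V_j:=\gamma_j(\Sigma)$ are pairwise disjoint, and $u>0$ on them;
\item[(b)] if $z\in\gamma_j(S_w)$ and $d(z,z')<r$, then $z'\in V_j$ and
\[
d\bigl(\gamma_j^{-1}(z),\gamma_j^{-1}(z')\bigr)\le C_1d(z,z');
\]
\item[(c)] $B(z_j,r)\subset\gamma_j([-w,w]^2)$, and $\gamma_j(\partial S_w)$ misses all balls $B(a,r)$, $a\in\Lambda$;
\item[(d)] $\gamma_j([k,k+1]\times[-w,w])$ meets $N$ for at most $n_0$ integers $k\ge1$;
\item[(e)] $\bigcup_j\gamma_j(S_w)$ is a Carleson set.
\end{itemize}
\end{Lm}
\begin{proof}
Suppose $|u|\le A$, $A\ge1$. We split $\Lambda'$ by (iii) with $\tau=1/(8A)$ and, for a given class, set
\[
v_j:=u-4A(1+\tau-\re\varphi_j).
\]
Then $-10A\le v_j\le u$ and $v_j(z_j)\ge1/2$. Where $v_j>0$ we have $|\varphi_j|>3/4$, so the sets $\{v_j>0\}$ are pairwise disjoint. Let $V_j$ be the component of $\{v_j>0\}$ containing $z_j$. It is simply connected by the minimum principle. Let $\kappa_j:\Di\to V_j$ be a Riemann map with $\kappa_j(0)=z_j$. We will take
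\[
\gamma_j(\zeta):=\kappa_j\bigl(e^{i\vartheta}\tanh(\zeta/2)\bigr)
\]
for a suitable direction $\vartheta=\vartheta_j$. Thus (a) holds. Sets of directions are measured by normalized arc length.

The harmonic function $p:=v_j\circ\kappa_j$ satisfies $0<p\le A$ and $p(0)\ge1/2$. Remove from the circle the maximal dyadic arcs on which its boundary function has mean at most $1/4$. The remaining set $G$ has measure at least $1/(4A)$. Every dyadic arc containing a point of $G$ has mean greater than $1/4$. Hence, by the Poisson formula and Harnack's inequality, there is an absolute constant $c>0$ such that
\begin{equation}\label{low}
p\ge c\quad\text{within distance $1$ of each radius ending in $G$.}
\end{equation}
The functions $v_j$ are uniformly Lipschitz with respect to $d$. So there is $b=b(A)>0$ such that $B(z,b)\subset V_j$ whenever $z\in V_j$ and $v_j(z)\ge c$. The Schwarz--Pick lemma for $\kappa_j^{-1}$ on this ball gives (b), with $C_1=C_1(A)$, for all directions in $G$ and $r\le b/2$. We also require $C_1r<w$. Then the first part of (c) holds, and $\gamma_j(\partial S_w)$ misses $B(z_j,r)$.

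For $a\in V_j$ put $a^*:=\kappa_j^{-1}(a)$. By the Schwarz lemma, $|a^*|\ge\rho(z_j,a)$. The set of directions whose radius passes within distance $4w$ of $a^*$ therefore has measure at most
\begin{equation}\label{dir}
C\min\Bigl\{1,\frac{w}{\rho(z_j,a)}\Bigr\}\bigl(1-\rho(z_j,a)\bigr),
\end{equation}
where $C$ is absolute. Since $\Lambda$ is separated and satisfies \eqref{carl}, the sum of \eqref{dir} over $a\in\Lambda\cap V_j\setminus\{z_j\}$ is less than $1/(16A)$ for small $w$, uniformly in $j$. For the other directions in $G$, these points $a$ correspond to points at distance greater than $w$ from $S_w$. Then (b) gives the rest of (c).

Next, let $\Lambda_N$ be a maximal $r$-separated subset of $N$. By \eqref{carl} and \eqref{dir}, the number of $a\in\Lambda_N\cap V_j$ with $a^*$ within $4w$ of the radius has mean value bounded independently of $j$. By Chebyshev's inequality, it is bounded independently of $j$ outside a set of directions of measure $1/(16A)$. We choose $\vartheta_j$ in $G$ outside both exceptional sets. By (b), any $\zeta\in S_w$ with $\gamma_j(\zeta)\in N$ is within distance $w$ of $\gamma_j^{-1}(a)$ for one of the points $a$ just counted. This proves (d).

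To prove (e), let $\mathcal G$ be the Green function of $\Sigma$ and
\[
\mathcal G_m:=\sum_{k=0}^m\min\{\mathcal G(\cdot,k),1\}.
\]
This superharmonic function is bounded by an absolute constant and vanishes on the ideal boundary. Its Riesz measure is a sum of unit masses, the $k$th one carried by a circle about $k$ of radius less than $1$. By \eqref{low} and the maximum principle, $\mathcal G_m\le C'v_j\circ\gamma_j$ with an absolute $C'$. Define
\[
W:=C'v_j-\mathcal G_m\circ\gamma_j^{-1}\quad\text{on }V_j,\ j\le m,\qquad W:=0\quad\text{elsewhere}.
\]
Since $0\le W\le C'v_j$ on $V_j$, the function $W$ is continuous and subharmonic on $\Di$, and $0\le W\le C'A$. So its Riesz measure $\mu$ satisfies $\int\log(1/\rho(z,\cdot))\,d\mu\le C'A$ for all $z$. Also, $\mu$ dominates a sum of unit masses placed in the balls $B(\gamma_j(k),1)$, $j,k\le m$. Letting $m\to\infty$, we see that $\{\gamma_j(k)\}_{j,\,k\ge0}$ satisfies \eqref{carl}. As $\gamma_j$ does not increase distances, (e) follows.
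\end{proof}

\sect{$M(H^\infty)$ has Homotopy Dimension One}
A compact set $K\subset M$ is {\em holomorphically convex}, or simply {\em convex}, if for each $x\notin K$ there is $h\in H^\infty$ with $|h(x)|>\max_K|h|$. The empty set is allowed. By compactness, for each neighbourhood $O$ of a convex set $K$ there are $u_1,\dots,u_m\in\re H^\infty$ with
\begin{equation}\label{conv}
\max_iu_i<0\quad\text{on }K,\qquad \max_iu_i>2\quad\text{on }M\setminus O.
\end{equation}
In particular, $K$ has a base of convex neighbourhoods, namely the sets $\{\max_iu_i\le0\}$.

\begin{Th}\label{teA}
Let $L\subset M$ be compact, $K\subset M$ convex, $P$ a finite simplicial complex with $1$-skeleton $P^{(1)}$, and $Q\subset P$ a subcomplex. Suppose a continuous map $\phi:L\to P$ sends a neighbourhood of $K\cap L$ in $L$ into $Q$. Then $\phi$ is homotopic, relative to $K\cap L$, to a map into $P':=Q\cup P^{(1)}$.
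\end{Th}
\begin{proof}
We regard $P$ as a subcomplex of a simplex $\Delta\subset\Ro^l$ with $l$ vertices. Choose a compact neighbourhood $K_1$ of $K$ with $\phi(K_1\cap L)\subset Q$. Since $Q$ and $P$ are neighbourhood retracts, $\phi$ extends to a continuous map $M\to\Delta$ such that
\[
\phi(U)\subset P,\qquad\phi(U\cap K_1)\subset Q
\]
for some open $U\supset L$. Take $u_1,\dots,u_m$ as in \eqref{conv} for $O=\operatorname{int}K_1$, and put $K_0:=\{\max_iu_i\le0\}$. Take also a continuous $\chi:M\to[0,1]$ equal to $0$ on $L$ and to $1$ off $U$. We write $U(c):=\{z\in\Di:\chi(z)<c\}$.

\smallskip
{\em Step 1. Concentration of the obstruction near an interpolating sequence.}
Let $\phi^1,\dots,\phi^l$ be the barycentric coordinates of $\phi$. As $M_s$ is compact and totally disconnected, it is covered by pairwise disjoint open sets $O_1,\dots,O_l\subset M$ with $\phi^i>1/(2l)$ on $O_i$. By (i), $N_0:=\Di\setminus\bigcup_iO_i$ is a Carleson set.

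We lift to $\Di$ a triangulation of a compact hyperbolic surface, so fine that on each triangle all $\phi^i$ oscillate by less than $1/(2l)$ and all $u_i$ by less than $1$. Send each vertex $a$ to the $i$th vertex of $\Delta$, where $\phi^i(a)>1/(2l)$, choosing $i$ with $a\in O_i$ if $a\notin N_0$. This defines a simplicial map $\psi:\Di\to\Delta$, and $\psi(z)$ lies in the smallest face containing $\phi(z)$. The map $\psi$ is constant on every triangle missing $N_0$, so it is tame.

Let $\Lambda$ consist of the barycentres $a$ of the triangles on which $\psi$ is injective and for which $\max_iu_i(a)\ge1$. This is a separated Carleson set, hence an interpolating sequence. We split it into $m$ subsets with $u_i\ge1$ on the $i$th one, and apply Lemma \ref{slit} to each. Let $\Lambda_1,\dots,\Lambda_s$ be all the resulting classes. We fix $w$ and then $r$, admissible for all classes, such that $\chi$ oscillates by less than $4^{-s}/2$ on sets of diameter at most $5w$.

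Let $\beta$ be a continuous self-map of the $2$-skeleton of $\Delta$ which preserves every simplex and maps each $2$-simplex, apart from a small neighbourhood of its barycentre, into its boundary. Then $g_0:=\beta\circ\psi$ is tame. The linear homotopy from $\phi$ to $g_0$ keeps $U(1)$ in $P$ and $U(1)\cap K_1$ in $Q$. If $z\in U(1)$ and $g_0(z)\notin P'$, then $z\notin K_1$, and so $\max_iu_i(z)>2$. Hence, if the neighbourhoods of the barycentres are small enough, the following holds for $\nu=0$:
\begin{equation}\label{ind}
g_\nu(U(4^{-\nu}))\subset P,\qquad
g_\nu\Bigl(U(4^{-\nu})\setminus\bigcup_{\mu>\nu}\bigcup_{a\in\Lambda_\mu}B(a,r)\Bigr)\subset P'.
\end{equation}

\smallskip
{\em Step 2. Removal of one class.}
Let $1\le\nu\le s$, and let $g_{\nu-1}$ be a tame map satisfying \eqref{ind} with index $\nu-1$. Put $c:=4^{1-\nu}$. We construct a family of tame maps $H_\theta$, $0\le\theta\le1$, continuous in the uniform norm and starting at $g_{\nu-1}$. It will be stationary on $K_0\cap\Di$ and keep $U(c/4)$ in $P$, and $g_\nu:=H_1$ will satisfy \eqref{ind}.

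Let $N$ be a closed Carleson set off which $g_{\nu-1}$ is locally constant. Lemma \ref{slit} provides maps $\gamma_j$ for $\Lambda_\nu=\{z_j\}$ and $N$. Their images miss $K_0$ by (a). We write points of $S:=S_w$ as $(t,y)$. Let $T_j\in[-w,\infty]$ be the least $t$ such that $\chi\ge c/2$ somewhere on $\gamma_j(\{t\}\times[-w,w])$. If $T_j\le w$, then $B(z_j,r)$ misses $U(c/4)$ by (c), and we discard the index $j$. For the other indices,
\begin{equation}\label{taper}
\chi\circ\gamma_j<c\quad\text{for }t\le T_j+w,\qquad
\chi\circ\gamma_j>c/4\quad\text{for }T_j\le t\le T_j+w.
\end{equation}

We now collapse the parts of $S$ on which the map is constant. Let $J_j$ be the union of $[-w,1]$ and the intervals $[k,k+1]$ counted in (d). Define
\[
q_j(t,y):=\bigl(-w+|J_j\cap[-w,t]|,\,y\bigr).
\]
Then $q_j(S)$ is a rectangle contained in $\Pi:=[-w,n_0+1]\times[-w,w]$. The map $g_{\nu-1}\circ\gamma_j$ is constant on each of the collapsed rectangles. Therefore
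\[
g_{\nu-1}\circ\gamma_j=g'_j\circ q_j\quad\text{on }S,
\]
and the maps $g'_j$ have a common modulus of continuity.

Let $\varrho$ be the radial projection of $\Pi$, from the point $(n_0+2,0)$, onto the union of its left, upper and lower sides. Put $\varrho_\theta:=(1-\theta)\,{\rm id}+\theta\varrho$. These maps fix the three sides and never increase the first coordinate. Let $\eta_j(t)$ be $1$ for $t\le T_j$, $0$ for $t\ge T_j+w$, and linear in between. We set
\[
H_\theta\bigl(\gamma_j(t,y)\bigr):=g'_j\bigl(\varrho_{\theta\eta_j(t)}(q_j(t,y))\bigr),\qquad(t,y)\in S,
\]
and $H_\theta:=g_{\nu-1}$ outside $\bigcup_j\gamma_j(S)$.

The two formulas agree on $\gamma_j(\partial S)$. The right-hand side of the first is uniformly continuous in $(\theta,t,y)$, uniformly in $j$, because $\Pi$ is a fixed compact set. So $\theta\mapsto H_\theta$ is norm continuous, and each $H_\theta$ is uniformly continuous by (a) and (b). It is tame by (e).

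Each modified value $H_\theta(\gamma_j(t,y))$ is a value of $g_{\nu-1}\circ\gamma_j$ at a point $(t',y')\in S$ with $t'\le t\le T_j+w$. It lies in $P$ by \eqref{taper}. If $\theta=1$ and $t\le T_j$, we may take $(t',y')\in\partial S$, and then the value lies in $P'$ by (c). This applies, in particular, to all points of $B(z_j,r)$. The remaining modified points, those with $T_j<t<T_j+w$, lie outside $U(c/4)$. Thus $g_\nu$ satisfies \eqref{ind}.

\smallskip
{\em Step 3.}
By Lemma \ref{tame}, the homotopies of Steps 1 and 2 extend to $M$ and combine into a homotopy $\Phi_\theta$ from $\phi$ to $g_s$. Since $\Di$ is dense in $M$,
\[
\Phi_\theta(L)\subset P,\qquad\Phi_\theta(L\cap\operatorname{int}K_0)\subset Q,\qquad\Phi_1(L)\subset P'.
\]
Let $\eta:M\to[0,1]$ be continuous, equal to $0$ on $K$ and to $1$ off $\operatorname{int}K_0$. Then $(x,\theta)\mapsto\Phi_{\theta\eta(x)}(x)$ is the required homotopy.
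\end{proof}

\begin{Rem}
{\rm (1) Taking $K=\emptyset$ and $P$ a complex projective space, we get $H^2(L,\mathbb Z)=0$ for every compact $L\subset M$. The $1$-skeleton cannot be replaced by the $0$-skeleton, because the invertible function $(1-z)^i$ has no continuous logarithm on $M$.

\noindent(2) The spine of the Poincar\'e homology sphere is two-dimensional and has $H^2=0$. Its identity map cannot be deformed into the $1$-skeleton, as its fundamental group is not a retract of a free group. So Theorem \ref{teA} is not a formal consequence of property (1) of the Introduction.}
\end{Rem}

\sect{Bounded Holomorphic Disks Lift to Stratified Oka Bundles}
A connected complex manifold $Y$ is an {\em Oka manifold} if every holomorphic map into $Y$ from a neighbourhood of a compact geometrically convex set in $\Co^n$ is a uniform limit on this set of entire maps. Examples are connected homogeneous spaces of complex Lie groups and complements in $\Co^n$ of algebraic sets of codimension at least two; see \cite{F2}.

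A surjective holomorphic submersion $\pi:Z\to X$ of complex manifolds is called a {\em stratified Oka bundle} if there are closed complex subvarieties
\[
X=X_0\supset X_1\supset\dots\supset X_m=\emptyset
\]
such that each $X_k\setminus X_{k+1}$ is nonsingular and, over each of its components, $\pi$ is a holomorphic fibre bundle with Oka fibre. In particular, all fibres are connected. We use the following result of Forstneri\v{c} \cite{F1}, \cite[Th.~5.4.4]{F2}.

\begin{Theo}
Let $Z\to X$ be a stratified Oka bundle over a Stein manifold, $K\subset X$ a compact $\Oc(X)$-convex set, and $A\subset X$ a closed complex subvariety. Let $s$ be a continuous section which is holomorphic near $K\cup A$. Then there are holomorphic sections equal to $s$ on $A$ and arbitrarily close to $s$ on $K$.
\end{Theo}

For a compact $L\subset M$, let $\Oc(L,Y)$ be the set of continuous maps into $Y$ which are defined on some neighbourhood $O$ of $L$ and are holomorphic on $O\cap\Di$. We put $\Oc(L):=\Oc(L,\Co)$. If $L$ is convex, every function in $\Oc(L)$ is a uniform limit on $L$ of functions in $H^\infty$. This is the Runge theorem on $M$; see \cite{S1,Br2}.

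In the next theorem $X$ may be, for instance, any open subset of a Stein manifold.

\begin{Th}\label{teB}
Let $X$ be a locally closed complex submanifold of $\Co^n$, $\pi:Z\to X$ a stratified Oka bundle, and $L\subset M$ a convex set. For each $f\in\Oc(L,X)$ there is $g\in\Oc(L,Z)$ with $\pi\circ g=f$.

Moreover, let $K\subset L$ be convex and $F=(f,h)$, where $h\in\Oc(L)^p$. Let $s$ be a holomorphic map into $Z$, defined near $F(K)$ in $X\times\Co^p$, with $\pi(s(x,y))=x$. Then $g$ can be chosen arbitrarily close to $s\circ F$ on $K$. If $K$ contains the common zero set $E\subset L$ of some of the components of $h$, we can also have $g=s\circ F$ on $E$.
\end{Th}

We need a version of the Arens--Calder\'on lemma.

\begin{Lm}\label{hull}
Let $K\subset M$ be convex, $F\in\Oc(K)^N$, and let $U\subset\Co^N$ be a neighbourhood of $F(K)$. After appending finitely many functions of $H^\infty$ to $F$, the polynomial hull of the image of $K$ projects into $U$. This persists if more functions are appended.
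\end{Lm}
\begin{proof}
We may assume that $U$ is open. The closure of $H^\infty|_K$ has maximal ideal space $K$ and contains the components of $F$. So for $a\notin U$ there are $h_i\in H^\infty$ with $|1-\sum_i(F_i-a_i)h_i|<1$ on $K$. Once these are appended, the polynomial $1-\sum_i(x_i-a_i)y_i$ shows that $a$ is not in the projection of the hull. The projections of the hulls are compact and decrease as functions are appended, so finitely many such steps suffice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teB}]
The first assertion is the case $K=\emptyset$ of the second. We will repeatedly append functions to $F$ without changing notation. Sets and maps given in $X\times\Co^p$ are then pulled back by the projection.

Fix a smooth embedding $\iota:Z\to\Ro^l$. The tubular neighbourhood theorem, applied with the normal spaces of the fibres of $\pi$, gives an open set $\mathcal U\subset X\times\Ro^l$ containing $(\pi,\iota)(Z)$ and a continuous map $\varrho:\mathcal U\to Z$ with
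\[
\pi(\varrho(x,y))=x,\qquad\varrho(\pi(z),\iota(z))=z.
\]
Together with the Tietze theorem, this shows that a continuous lift of $f$ over a closed subset of $L$ extends to a neighbourhood of this subset in $L$.

\smallskip
{\em Step 1. The sets $L_k:=K\cup\{\xi\in L:f(\xi)\in X_k\}$ are convex.}
Polynomially convex sets have bases of Stein neighbourhoods. So by Lemma \ref{hull} we may assume that $F(L)$ lies in a Stein open set $W\subset\Co^{n+p}$ in which $X\times\Co^p$ is closed. Let $\xi\in L\setminus L_k$. By Cartan's Theorem A there is $\Psi\in\Oc(W)$ vanishing on $(X_k\times\Co^p)\cap W$ with $\Psi(F(\xi))=1$. Take $a\in H^\infty$ with $a(\xi)=1$ and $|a|<1$ on $K$. For large $N$ the function $a^N\Psi(F)$ equals $1$ at $\xi$ and has modulus less than $1/2$ on $L_k$. Approximating it on $L$ by elements of $H^\infty$, we separate $\xi$ from $L_k$. Points outside $L$ are separated from $L_k$ because $L$ is convex.

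\smallskip
{\em Step 2. There is a continuous lift $\sigma:L\to Z$ equal to $s\circ F$ near $K$.}
We construct it near $L_k$ by descending induction, from $L_m=K$ to $L_0=L$. Suppose $\sigma$ is defined near $L_{k+1}$. Choose a convex neighbourhood $K'$ of $L_{k+1}$ and a compact neighbourhood $K''$ of $K'$ such that $\sigma$ is defined on $K''\cap L$. Let $y:L\to\Ro^l$ be a continuous extension of $\iota\circ\sigma|_{K''\cap L}$. On the compact set $L':=L_k\setminus\operatorname{int}K'$ consider the map
\[
\phi:=(f,y):L'\to(X_k\setminus X_{k+1})\times\Ro^l.
\]
It sends $L'\cap K''$ into $\mathcal U$. Triangulating the target finely, we find finite complexes $Q\subset P$ with $\phi(L')\subset P$ and $\phi(L'\cap K'')\subset Q\subset\mathcal U$.

The pullback of $Z$ to $P$ is a locally trivial bundle with nonempty path-connected fibres. Hence its section $\varrho|_Q$ extends to $Q\cup P^{(1)}$. By Theorem \ref{teA}, $\phi$ is homotopic relative to $L'\cap K'$ to a map into $Q\cup P^{(1)}$, and we compose this map with the section. In a bundle over a metrizable base, homotopies can be lifted so that constant paths lift to constant paths \cite{Hu}. Lifting the reversed homotopy in this way, we obtain a lift of $f$ over $L'$ which equals $\varrho\circ\phi=\sigma$ on $L'\cap K'$. Together with $\sigma|_{K'\cap L}$ it defines a lift over a compact set containing $L_k$, and this lift extends to a neighbourhood.

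\smallskip
{\em Step 3. Passage to a holomorphic lift.}
Let $\sigma=s\circ F$ on a relatively open set $O\subset L$ containing $K$. By \eqref{conv} we may assume that $F(K)$ and $F(L\setminus O)$ are disjoint. Choose a continuous function $\eta:X\times\Co^p\to[0,1]$ equal to $1$ on an open set $U_1\supset F(K)$, whose support lies in the domain of $s$ and misses $F(L\setminus O)$. By the Stone--Weierstrass theorem, after appending more functions there is a real polynomial map $\omega$ such that $\omega\circ F$ is as close to $\iota\circ\sigma$ on $L$ as we wish. Then
\[
s_1(x,y):=\varrho\bigl(x,\ \eta(x,y)\,\iota(s(x,y))+(1-\eta(x,y))\,\omega(x,y)\bigr)
\]
is defined and continuous on an open neighbourhood $U_2$ of $F(L)$ in $X\times\Co^p$. It satisfies $\pi(s_1(x,y))=x$ and coincides with $s$ on $U_1\cap U_2$.

If $E$ is given, let $A\subset X\times\Co^p$ be the zero set of the corresponding coordinates. Otherwise let $A=\emptyset$. Since $F(L)\cap A\subset U_1$, we may delete the closed set $A\setminus U_1$ from $U_2$. Then $s_1$ is holomorphic near $A\cap U_2$.

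Finally we apply Lemma \ref{hull} to $L$ and to $K$. We get a Stein neighbourhood $W$ of the polynomial hull of $F(L)$ such that $X':=W\cap(X\times\Co^p)$ is closed in $W$ and contained in $U_2$, and such that the intersection $K^*$ of $X'$ with the hull of $F(K)$ lies in $U_1$. Thus $X'$ is Stein, $K^*$ is compact and $\Oc(X')$-convex, and $s_1$ is a section of the pullback of $Z$ to $X'$. This pullback is a stratified Oka bundle. Forstneri\v{c}'s theorem gives a holomorphic section $s_2$ close to $s_1$ on $K^*$ and equal to it on $A\cap X'$. The map $g:=s_2\circ F$ has the required properties.
\end{proof}

\begin{Cor}[Nonlinear corona theorem]\label{corB}
Let $\pi:Z\to X$ be as in Theorem \ref{teB}. Every holomorphic map $\Di\to X$ with relatively compact image has a holomorphic lift with relatively compact image in $Z$.

If $Z$ is a locally closed complex submanifold of some $\Co^l$, then for each compact $C\subset X$ there is a compact $C'\subset Z$ such that every holomorphic map $\Di\to C$ has a holomorphic lift with values in $C'$.
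\end{Cor}
\begin{proof}
By the corona theorem the given map extends to an element of $\Oc(M,X)$. So the first assertion is the case $L=M$ of Theorem \ref{teB}.

Suppose the second is false, and let $\{C'_j\}$ be an exhaustion of $Z$ by compact sets. By Montel's theorem there are holomorphic maps $f_j:\Di\to C$ and radii $r_j<1$ such that $f_j$ has no lift over $\{|z|<r_j\}$ with values in $C_j'$. Let $u:=\re\exp\frac{z+1}{z-1}$. The set $\Di\cap\{u>0\}$ has infinitely many components $V_1,V_2,\dots$. They are simply connected, and $\sup_{V_j}u=1$. By Harnack's inequality for $1-u$, there are Riemann maps $\kappa_j:\Di\to V_j$ with $u\circ\kappa_j\ge1/2$ on $\{|z|<r_j\}$.

The set $L:=\{u\ge1/2\}\subset M$ is convex. By (ii), the map equal to $f_j\circ\kappa_j^{-1}$ on $V_j$ belongs to $\Oc(L,X)$. Let $g$ be its lift. Then $g(L)\subset C_j'$ for some $j$, and $g\circ\kappa_j$ contradicts the choice of $f_j$.
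\end{proof}

\begin{Cor}
Let $Y$ be an Oka manifold.
\begin{itemize}
\item[(1)] If $\{z_j\}\subset\Di$ is an interpolating sequence and $\{y_j\}\subset Y$ is relatively compact, there is $g\in\Oc(M,Y)$ with $g(z_j)=y_j$ for all $j$.
\item[(2)] If $Y$ is Stein and $K\subset M$ is convex, every map in $\Oc(K,Y)$ is a uniform limit on $K$ of maps in $\Oc(M,Y)$.
\end{itemize}
\end{Cor}
\begin{proof}
We apply Theorem \ref{teB} with $X$ a point and $L=M$.

(1) Cover $\{y_j\}$ by finitely many compact subsets of charts. Let $h$ consist of the Blaschke product $\Theta$ of $\{z_j\}$ and of functions in $H^\infty$ whose values at $z_j$ are the number of a chart containing $y_j$ and the coordinates of $y_j$ in it. The zero set $K=E$ of $\Theta$ in $M$ is the closure of $\{z_j\}$. Near $h(K)$ the inverses of the charts define the required map $s$.

(2) Embed $Y$ in $\Co^l$, and let $s$ be a holomorphic retraction of a neighbourhood onto $Y$. The Runge theorem gives $h\in(H^\infty)^l$ such that $s\circ h$ approximates the given map on $K$.
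\end{proof}

\begin{Rem}
{\rm Let $f_1,f_2\in H^\infty$ satisfy $\inf_\Di(|f_1|+|f_2|)>0$.

\noindent(1) The manifold $Z=\{(x,a,b):ax_1+bx_2=1,\ a\ne0\}$ is a stratified Oka bundle over $\Co^2\setminus\{0\}$, with fibre $\Co$ over $\{x_2=0\}$ and fibre $\Co^*$ elsewhere. Here Corollary \ref{corB} is Treil's theorem: $af_1+bf_2=1$ with $a,a^{-1},b\in H^\infty$.

\noindent(2) As a nonlinear example, the equation
\[
f_1g_1^2+f_2g_2^2=1
\]
is always solvable in $H^\infty$. Indeed, taking square roots in (1), we find $h_1,h_2\in H^\infty$ with $f_ih_i^2=1$ on the zero set of $f_{3-i}$ in $M$. Let $X$ be obtained from $(\Co^2\setminus\{0\})\times\Co^2$ by deleting the two closed sets $\{x_{3-i}=0,\ |x_iy_i^2-1|\ge1\}$. Let $Z$ be obtained from the hypersurface $\{x_1t_1^2+x_2t_2^2=1\}\subset X\times\Co^2$ by deleting the two closed sets $\{x_{3-i}=0,\ \re(t_i\bar y_i)\le0\}$. The fibres are lines over $\{x_1x_2=0\}$ and conics isomorphic to $\Co^*$ elsewhere. It remains to lift $(f,h)$.}
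\end{Rem}

\sect{The Corona Theorem Does Not Restrict the Topology of $M(H^\infty(R))$}
The main result of this section is

\begin{Th}\label{teC}
There is a connected Riemann surface $R$ such that $H^\infty(R)$ separates the points of $R$, the surface $R$ is dense in $M(H^\infty(R))$, and every compact connected polyhedron is homeomorphic to a retract of $M(H^\infty(R))$.
\end{Th}

We first attach a surface to any infinite, connected, locally finite graph $\Gamma$ without loops whose edges $e$ have lengths $\lambda_e\in(0,1/8]$. Below, $C$ denotes absolute constants, and $\varepsilon_0$ is a small absolute constant. For a vertex $v$ of degree $D_v$ we put
\[
\lambda_v:=\min_{e\ni v}\lambda_e,\qquad r_v:=\varepsilon_v\lambda_v^2/D_v,\qquad t_v:=r_v^2.
\]
Here $0<\varepsilon_v\le\varepsilon_0$, and $\varepsilon_v\to0$ along an enumeration of the vertices.

For each edge $e$ take a copy of $\Di$ with coordinate $z$, and assign the points $a_{ev}\in\{0,\lambda_e\}$ to the two endpoints $v$ of $e$. For each vertex $v$ take a Riemann sphere with coordinate $\zeta$, and assign distinct points $b_{ev}\in4\mathbb Z$ to the edges $e\ni v$. Set
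\[
Y_e:=\Di\setminus\bigcup_{v\in e}\{|z-a_{ev}|\le t_v\},\qquad
W_v:=\widehat\Co\setminus\bigcup_{e\ni v}\{|\zeta-b_{ev}|\le r_v\}.
\]
We glue the annulus $A_{ev}:=\{t_v<|z-a_{ev}|<r_v\}\subset Y_e$ to the annulus $\{r_v<|\zeta-b_{ev}|<1\}\subset W_v$ by
\[
(z-a_{ev})(\zeta-b_{ev})=t_v.
\]
The result is a connected Riemann surface $R=R(\Gamma)$. We denote by $x_v$ the point $\infty\in W_v$.

Recall that a holomorphic function $\alpha$ with $|\alpha|\le1$ on $\{t<|z-a|<r\}$, $t\le r/4$, has a Laurent decomposition $\alpha=\alpha^0+\alpha^++\alpha^-$. Here $\alpha^0$ is a constant, $|\alpha^0|\le1$, and
\begin{equation}\label{laur}
|\alpha^+|\le C\frac{|z-a|}{r}\ \text{ for }|z-a|<r,\qquad
|\alpha^-|\le C\frac{t}{|z-a|}\ \text{ for }|z-a|>t.
\end{equation}
For the annulus $A_{ev}$, the part $\alpha^-$ is a bounded function on $Y_e$. The part $\alpha^+$, written in the coordinate $\zeta$, is a bounded function on $W_v$ vanishing at $x_v$.

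\begin{Lm}\label{cousin}
Let $\alpha_{ev}\in H^\infty(A_{ev})$ and $\|\alpha\|:=\sup_{e,v}\lambda_e^{-1}\|\alpha_{ev}\|_\infty<\infty$. There are holomorphic functions $\beta_v$ on $W_v$ and $\beta_e$ on $Y_e$, bounded by $C\|\alpha\|$, such that $\beta_v(x_v)=0$ and $\beta_v-\beta_e=\alpha_{ev}$ on $A_{ev}$.
\end{Lm}
\begin{proof}
Let $\ell_{ev}$ be the affine function of $z$ equal to $1$ at $a_{ev}$ and to $0$ at the other marked point. Then $|\ell_{ev}|\le2/\lambda_e$ on $\Di$. As a first approximation we take
\[
\beta_v:=\sum_{e\ni v}\alpha_{ev}^+,\qquad
\beta_e:=-\sum_{v\in e}\bigl(\alpha_{ev}^-+\alpha_{ev}^0\ell_{ev}\bigr).
\]
By \eqref{laur}, these functions are bounded by $C\|\alpha\|$. If $e$ joins $v$ to $v'$, then on $A_{ev}$
\[
|\beta_v-\beta_e-\alpha_{ev}|\le C(D_vr_v+t_{v'}+r_v)\|\alpha\|\le C\varepsilon_0\lambda_e\|\alpha\|.
\]
The three terms come from the other edges at $v$, from $\alpha^-_{ev'}$, and from the affine functions. For small $\varepsilon_0$ the error has norm at most $\|\alpha\|/2$. We iterate and sum the geometric series.
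\end{proof}

\begin{Lm}\label{osc}
Let $f\in H^\infty(R)$, $|f|\le1$. Then $|f-f(x_v)|\le C\varepsilon_v\lambda_v$ on $W_v$. For an edge $e$ with endpoints $v,v'$ there is $f_e\in H^\infty$ with $|f_e|\le C$ which differs by at most $C(\varepsilon_v+\varepsilon_{v'})\lambda_e$ from $f$ on $Y_e$, from $f(x_v)$ on $\{|z-a_{ev}|<r_v\}$, and from $f(x_{v'})$ on $\{|z-a_{ev'}|<r_{v'}\}$. In particular,
\begin{equation}\label{lip}
|f(x_v)-f(x_{v'})|\le C\lambda_e.
\end{equation}
\end{Lm}
\begin{proof}
Let $f_{ev}^\pm$ be the Laurent parts of $f$ on $A_{ev}$. The function $f-\sum_{e\ni v}f_{ev}^+$ extends from $W_v$ to the whole sphere, so it equals $f(x_v)$. The Laurent expansion on $A_{ev}$ remains valid for $t_v<|z-a_{ev}|<\lambda_e/2$. Hence $|f_{ev}^+|\le Cr_v/\lambda_e$ on $W_v$, and the first assertion follows.

Applying \eqref{laur} to $f-f(x_v)$, we now get $|f_{ev}^-|\le C\varepsilon_v\lambda_e$ on $Y_e$. The function $f_e:=f-f_{ev}^--f_{ev'}^-$ extends to $\Di$, and its estimates follow from the maximum principle. The Schwarz lemma for $f_e$ gives \eqref{lip}.
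\end{proof}

\begin{Lm}\label{prop}
The surface $R=R(\Gamma)$ has the following properties.
\begin{itemize}
\item[(1)] Let $\varphi$ be a bounded function on the vertices with $|\varphi(v)-\varphi(v')|\le\eta\lambda_e$ for each edge $e$ with endpoints $v,v'$. There is $f\in H^\infty(R)$ such that $f(x_v)=\varphi(v)$, and $|f-\varphi(v)|\le C\eta$ on $W_v$ and on all $Y_e$ with $e\ni v$.
\item[(2)] $H^\infty(R)$ separates the points of $R$.
\item[(3)] $R$ is dense in $M(H^\infty(R))$.
\end{itemize}
\end{Lm}
\begin{proof}
(1) On $W_v$ take the constant $\varphi(v)$. On $Y_e$ take the affine function with the values of $\varphi$ at the marked points. The differences on the annuli $A_{ev}$ have norm at most $\eta$, and we correct them by Lemma \ref{cousin}.

(2) By (1) there is a nonconstant $f\in H^\infty(R)$. Let $x\ne x'$ with $f(x)=f(x')$, and let $k$ be the order of the zero of $f-f(x)$ at $x$. The point $x$ lies in the closure of one piece or of two adjacent pieces, and in the latter case their coordinates differ by a M\"obius map. On these pieces take one rational function whose only pole is at $x$ and has order $k$. On all other pieces take $0$. The differences on the annuli are bounded, and only finitely many are nonzero. Lemma \ref{cousin} gives a meromorphic function $g$ on $R$ with a pole of order $k$ at $x$, bounded outside any neighbourhood of $x$. Then $(f-f(x))g\in H^\infty(R)$ vanishes at $x'$ but not at $x$.

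(3) Let $F\in H^\infty(R)^n$ and $0<\delta\le|F|\le1$. We must solve $G\cdot F=1$ in $H^\infty(R)^n$. The implied constants below depend on $n$ and $\delta$. We first find uniformly bounded solutions $G_v$ on $W_v$ and $G_e$ on $Y_e$.

Since $\varepsilon_v\to0$, Lemma \ref{osc} allows us to take
\[
G_v:=\overline{F(x_v)}\big/\bigl(\overline{F(x_v)}\cdot F\bigr)
\]
for all but finitely many $v$. For all but finitely many $e$, the map $F_e$ of that lemma satisfies $|F_e|\ge\delta/2$ on $\Di$. Carleson's theorem gives $G^0=O(1)$ on $\Di$ with $G^0\cdot F_e=1$. Put
\[
y:=\overline{F_e(0)}/|F_e(0)|^2,\qquad
G^1:=G^0+(G^0(0)\cdot F_e)\,y-(y\cdot F_e)\,G^0(0).
\]
Then $G^1\cdot F_e=1$ and $G^1(0)=y$. Excluding finitely many more edges, we have $|G^1\cdot F-1|\le1/2$ on $Y_e$, and we set $G_e:=G^1/(G^1\cdot F)$. By Lemma \ref{osc} and the Schwarz lemma, both $G_e$ and $G_v$ equal $y+O(\lambda_e)$ on $A_{ev}$. On the finitely many excluded pieces we take any bounded solutions. They exist by the corona theorem for finitely connected domains \cite{St}.

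The antisymmetric matrices $\alpha_{ev}:=G_vG_e^{T}-G_eG_v^{T}$ satisfy $\alpha_{ev}F=G_v-G_e$ and $\|\alpha\|<\infty$. Lemma \ref{cousin} gives uniformly bounded antisymmetric matrices with $\beta_v-\beta_e=\alpha_{ev}$. The maps $G_v-\beta_vF$ and $G_e-\beta_eF$ agree on the annuli and define the required $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teC}]
Each compact connected polyhedron is homeomorphic to one with rational vertices in some $\Co^l$, and there are countably many of the latter. Let $P$ be one of them, with its intrinsic metric $d_P$ and a base point $p_0$. Choose $\eta_P>0$ such that the closed $\eta_P$-neighbourhood of $P$ retracts onto $P$, and misses $0$ if $0\notin P$. Fix a large number $B=B(P)$. For integers $k\ge8B$ let $P_k\ni p_0$ be a finite $1/k$-dense subset of $P$.

The graph $\Gamma_P$ has vertices $(k,p)$ with $p\in P_k$. We join $(k,p)$ to $(k,p')$ by an edge of length $B/k$ if $0<d_P(p,p')\le3/k$. We join $(k,p_0)$ to $(k+1,p_0)$ by an edge of length $1/8$. Following a geodesic of $P$, we see that
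\begin{equation}\label{dist}
\operatorname{dist}\bigl((k,p),(k,p')\bigr)\le B\bigl(d_P(p,p')+1/k\bigr).
\end{equation}
Enumerate the graphs $\Gamma_P$ and join the first base vertices of consecutive ones by edges of length $1/8$. Let $\Gamma$ be the resulting graph and $R:=R(\Gamma)$. By Lemma \ref{prop}, it remains to construct the retractions.

Fix $P$ and a free ultrafilter on $\mathbb N$. For $p\in P$ choose $p_k\in P_k$ with $d_P(p,p_k)\le1/k$, and let $\iota(p)$ be the limit of the points $x_{(k,p_k)}$ in $M(H^\infty(R))$ along the ultrafilter. By \eqref{lip} and \eqref{dist},
\[
|f(\iota(p))-f(\iota(p'))|\le CB\|f\|_\infty\,d_P(p,p'),\qquad f\in H^\infty(R).
\]
So $\iota$ is continuous.

Define $\varphi(k,p):=p$ on $\Gamma_P$, and $\varphi:=p_0$ on the rest of $\Gamma$. The coordinates of $\varphi$ satisfy the hypothesis of Lemma \ref{prop}\,(1) with $\eta=3/B$. We obtain $F\in H^\infty(R)^l$ with $F(x_v)=\varphi(v)$, so that $F\circ\iota={\rm id}_P$. If $B$ was chosen large enough in terms of $l$ and $\eta_P$, then $F(R)$ lies in the closed $\eta_P$-neighbourhood of $P$. Since $R$ is dense, so does $F(M(H^\infty(R)))$. Composing $F$ with the retraction onto $P$, we get a continuous left inverse of $\iota$.
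\end{proof}

\begin{Cor}
For the surface $R$ constructed above, the space $M(H^\infty(R))$ has infinite covering dimension and nonzero integral \v{C}ech cohomology in every degree. The algebra $H^\infty(R)$ is not projective free and has infinite Bass stable rank.
\end{Cor}
\begin{proof}
All spheres of positive dimension are retracts, which gives the first assertion. Projective freeness would force $H^2(M(H^\infty(R)),\mathbb Z)=0$, by the Novodvorskii--Taylor theorem \cite{No,Ta}; see \cite[Sect.~3]{Br1}.

Finally, let $I=[-1,1]^{2l}\subset\Co^l$, and let $P\subset\Co^{l+1}$ be the graph over $I$ of the distance to $\partial I$. Then $0\notin P$, so the corresponding row $F=(F',F_{l+1})$ is unimodular. Suppose $F'+F_{l+1}h$ were unimodular for some $h\in H^\infty(R)^l$. Composing it with $\iota$, we would get a continuous map $I\to\Co^l\setminus\{0\}$ equal to the identity on $\partial I$, which is impossible. So the stable rank exceeds $l$ for every $l$.
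\end{proof}

\end{document}
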